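# Small $x$ resummation of photon impact factors to any collinear order in $\gamma^*\gamma^*$ scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the renormalization group improved (RGI) photon impact factors from the leading collinear pole at one loop to all orders. We show that, in Mellin space, the inverse of the transverse $\gamma^*\gamma^*$ cross section and the longitudinal-to-transverse ratio have no leading-twist collinear poles at any order in $\alpha_s$, with quarks and running coupling included. This proves the RGI factorization formula at leading twist and reduces the resummation to a polynomial interpolation. For every $\ell$ we obtain a formula with finitely many terms that has next-to-leading logarithmic (NLL) accuracy in the energy and N$^\ell$LO DGLAP accuracy in both collinear limits, for all polarizations. The matching confirms the known $C_F$ discrepancy in the published longitudinal impact factor and shows a related one in the transverse case.

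## 1. Introduction

In this paper we carry out the collinear resummation of the virtual photon impact factors to all orders. The resulting cross section sums the leading and next-to-leading logarithms of the energy, together with any prescribed number of towers of logarithms of the ratio of virtualities.

The BFKL series [1] has collinear poles whose order grows with the number of loops. For the gluon Green's function they are resummed by the RGI method [2] or by the related duality method [3]. The matrix formulation of ref. [4] includes quarks and NLO DGLAP evolution. It does not treat impact factors, and it meets a consistency problem in the $\overline{\rm MS}$ scheme at NNLO.

Colferai, Li and Staśto [5] extended the RGI method to the photon impact factors. They propose a factorization formula with $\omega$-dependent impact factors and match it to the leading collinear pole of the cross section through order $\alpha_s^3$. Here we derive the formula and match it at every order in $\alpha_s$, including subleading poles.

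We consider massless quarks and the gluon-exchange part of the cross section, defined as the coefficient of $(\sum_q e_q^2)^2$. Let $a=\alpha_s/2\pi$, with $da/d\ln\mu^2=\beta(a)=-\beta_0a^2+\dots$ and $\beta_0=\frac{11}{6}N_c-\frac23T_Rn_f$. For polarizations $j,k\in\{T,L\}$ we write

$$
\sigma^{jk}=\mathcal N\,\frac{a(Q_1^2)\,a(Q_2^2)}{Q_1Q_2}\int\frac{d\omega}{2\pi i}\,e^{\omega Y}\int\frac{d\gamma}{2\pi i}\left(\frac{Q_1^2}{Q_2^2}\right)^{\gamma-\frac12}f^{jk}(a,\omega,\gamma). \tag{1}
$$

Here $\mathcal N=4\pi\alpha^2N_c(\sum_qe_q^2)^2/n_f$ and $Y=\ln(2q_1\!\cdot\! q_2/Q_1Q_2)$. The function $f^{jk}$ is a power series in $a=a(Q_1Q_2)$. The collinear and anticollinear poles lie at $\lambda=0$ and $\bar\lambda=0$, where

$$
\lambda=\gamma+\tfrac\omega2,\qquad \bar\lambda=1-\gamma+\tfrac\omega2,\qquad N\equiv\lambda+\bar\lambda=1+\omega .
$$

Equation (1) represents an integral kernel in $t=\ln Q^2$, with the coupling taken at the midpoint. The composition of two such kernels is given by the Moyal product

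$$
f\star g=f\exp\Big[\tfrac12\big(\overleftarrow\partial_\gamma\overrightarrow\partial_t-\overleftarrow\partial_t\overrightarrow\partial_\gamma\big)\Big]g,\qquad \partial_t=\beta(a)\,\partial_a . \tag{2}
$$

At fixed coupling this is the ordinary product. We write $f^{-1}$ for the $\star$-inverse, and a tilde for $\gamma\to1-\gamma$. The tilde reverses $\star$-products, and Bose symmetry reads $\tilde f^{jk}=f^{kj}$.

We use three standard inputs, each understood order by order in $a$.

**(a) NLL high-energy factorization [1].** Assign to $a^n\omega^p$ the *energy degree* $n+p$. Up to terms of energy degree at least 1,

$$
f^{jk}=\phi^j\star(\omega-a\chi_0-a^2\chi_1)^{-1}\star\tilde\phi^k+r^{jk}(\gamma),\qquad \phi^j=\phi_0^j+a\phi_1^j . \tag{3}
$$

The kernel is symmetric under $\gamma\to1-\gamma$. The Born term $r^{jk}$ has no pole in $\omega$ and is not fixed by BFKL. At lowest order $\chi_0=2N_c[2\psi(1)-\psi(\gamma)-\psi(1-\gamma)]$ and

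$$
\phi_0\equiv\phi_0^T=\frac{3\pi\kappa}{16}\,\frac{(1+\gamma)(2-\gamma)\,\Gamma^2(\gamma)\Gamma^2(1-\gamma)}{\Gamma(\frac32+\gamma)\Gamma(\frac52-\gamma)},\qquad
\frac{\phi_0^L}{\phi_0}=\frac{2\gamma(1-\gamma)}{(1+\gamma)(2-\gamma)}, \tag{4}
$$

with $\kappa^2=\frac{16}{9}C_FT_Rn_f$.

**(b) The twist-two operator product expansion** for a virtual photon target [6,7], stated in section 2.

**(c) Compatibility of the two limits.** Near $\omega=\lambda=0$, each perturbative coefficient of $f^{jk}$ is meromorphic, with poles only on $\omega=0$ and $\lambda=0$. This is the usual premise of BFKL–DGLAP matching.

Define

$$
D=(f^{TT})^{-1},\qquad \rho=f^{LT}\star D,\qquad B=f^{LL}-\rho\star f^{TT}\star\tilde\rho . \tag{5}
$$

Our two results are the following.

**I.** *At every order in $a$, the functions $D$, $\rho$ and $B$ are regular at $\lambda=0$ and at $\bar\lambda=0$.*

**II.** *For every $\ell\ge0$, eq. (18) below gives $\hat D$ and $\hat\rho$, polynomials in $a$ of degree at most $\ell+4$ and $\ell+1$, with the following property. At every order in $a$ and for all four polarization pairs, the cross section built from them has the two highest poles at $\omega=0$ exact. It also has the $\ell+1$ highest poles at $\lambda=0$ and at $\bar\lambda=0$ exact, for all $\omega$.*

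Result I contains the RGI factorization formula. For any invertible $\Phi^T$, eq. (5) gives

$$
f^{jk}=\Phi^j\star\mathcal G\star\tilde\Phi^k+\delta_{jL}\delta_{kL}B,\qquad
\Phi^L=\rho\star\Phi^T,\qquad \mathcal G^{-1}=\tilde\Phi^T\star D\star\Phi^T . \tag{6}
$$

Since $B$ has no collinear poles, a single channel describes the leading twist exactly, although quarks and gluons mix. The split between $\Phi^T$ and $\mathcal G$ is a convention, and the invariant information is carried by $D$ and $\rho$.

The idea that a suitable combination of singular quantities is regular has a precedent in the characteristic polynomials of intersecting Regge trajectories [8]. Those determine the positions of the poles, whereas $D$ and $\rho$ also determine their residues.

## 2. Collinear analysis

Take $Q_1\gg Q_2$. In units of $\alpha N_c/\pi$, write the moments of the quark-plus-antiquark density of flavour $q$ in the second photon as $e_q^2\,q_0+(\sum e^2/n_f)\,q_s$. Write the gluon density as $(\sum e^2)\,g$. Let $f_\gamma$ be the matrix element of the twist-two photon operator. At lowest order in $\alpha$ the evolution equations are

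$$
\begin{aligned}
\partial_t f_\gamma&=0, &\partial_t g&=k_gf_\gamma+\gamma_{gq}(q_0+q_s)+\gamma_{gg}\,g,\\
\partial_t q_0&=kf_\gamma+\gamma_{ns}q_0,\qquad &\partial_t q_s&=k_sf_\gamma+\gamma_{ps}q_0+\gamma_{qg}\,g+\gamma_{qq}q_s ,
\end{aligned}\tag{7}
$$

where $\gamma_{qq}=\gamma_{ns}+\gamma_{ps}$. At $\mu^2=Q_2^2$ the vector $(f_\gamma,q_0,g,q_s)$ equals $(\delta_{kT},A_q^k,A_g^k,A_s^k)$. Up to corrections suppressed by $Q_2^2/Q_1^2$,

$$
\frac{Q_1^2}{\mathcal N}\int_0^1\frac{dx}{x}\,x^\omega\sigma^{jk}=\big[C_\gamma^jf_\gamma+C_{ps}^jq_0+C_g^jg+C_q^jq_s\big]_{\mu^2=Q_1^2},
$$

where $x$ is the Bjorken variable.

We need only the order at which each quantity starts:

- $k=p+O(a)$, $\;C_q^T=1+O(a)$, and $A_q^k=O(1)$.
- $\gamma_{ab}=aP_{ab}+O(a^2)$, and $k_g$, $A_g$, $C_g$, $C_q^L$ are $O(a)$.
- $\gamma_{ps}$, $k_s$, $A_s$, $C_{ps}$, $C_\gamma$ are $O(a^2)$.

The three off-diagonal splittings that connect the photons are

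$$
p=\frac{N^2+N+2}{N(N+1)(N+2)},\qquad P_{gq}=C_F\frac{N+2}{\omega}\,p,\qquad P_{qg}=2n_fT_R\,p .
$$

None of them vanishes for $\mathrm{Re}\,\omega>-1$.

Now rescale the densities to $(af_\gamma,\,aq_0,\,g,\,q_s/a)$. Their evolution matrix is

$$
\mathsf P=\begin{pmatrix}
\beta/a&0&0&0\\
k&\gamma_{ns}+\beta/a&0&0\\
k_g/a&\gamma_{gq}/a&\gamma_{gg}&a\gamma_{gq}\\
k_s/a^2&\gamma_{ps}/a^2&\gamma_{qg}/a&\gamma_{qq}-\beta/a
\end{pmatrix}. \tag{8}
$$

The initial condition is $a\,\mathbf v_k$ and the vector of coefficient functions is $a\,\mathbf c_j$, where

$$
\mathbf v_k=\big(\delta_{kT},\,A_q^k,\,A_g^k/a,\,A_s^k/a^2\big),\qquad
\mathbf c_j=\big(C_\gamma^j/a^2,\,C_{ps}^j/a^2,\,C_g^j/a,\,C_q^j\big).
$$

All entries of $\mathsf P$, $\mathbf v_k$ and $\mathbf c_j$ are power series in $a$ with no negative powers. The two explicit factors of $a$ are those extracted in eq. (1).

Since $e^{-Y}=xQ_2/Q_1$, the twist-two kernel is $\theta(t_1-t_2)\,e^{-N(t_1-t_2)/2}$ times the evolution operator. This is the retarded Green's function of $\partial_t+N/2-\mathsf P$. In the representation (1), the operator $\partial_t+N/2$ is $\lambda$. Therefore

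$$
f^{jk}=\mathbf c_j\star\mathsf H^{-1}\star\mathbf v_k+R^{jk},\qquad \mathsf H=\lambda-\mathsf P . \tag{9}
$$

The remainder $R^{jk}$ collects the power corrections and the region $Q_1<Q_2$. It is regular at $\lambda=0$.

**Absence of collinear poles.** Fix $\omega\neq0$ with $\mathrm{Re}\,\omega>-1$. Let $\mathcal O$ be the set of power series in $a$ whose coefficients are regular at $\lambda=0$. It is closed under $\star$. A matrix with entries in $\mathcal O$ has an inverse with entries in $\mathcal O$ whenever its value at $a=\lambda=0$ is invertible. Indeed, one inverts it at $a=0$ by Cramer's rule and then solves order by order in $a$.

We border $\mathsf H$ with the transverse vectors, as is done in linear systems theory [9]. With all products understood as $\star$-products, block inversion gives

$$
\begin{pmatrix}\mathsf H&-\mathbf v_T\\ \mathbf c_T&R^{TT}\end{pmatrix}^{-1}
=\begin{pmatrix}\mathsf Z&\mathbf z\\-\mathbf y&D\end{pmatrix}, \tag{10}
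$$

where

$$
\mathbf z=\mathsf H^{-1}\mathbf v_TD,\qquad \mathbf y=D\,\mathbf c_T\mathsf H^{-1},\qquad \mathsf Z=\mathsf H^{-1}-\mathbf z\,f^{TT}\mathbf y .
$$

At $a=\lambda=0$ the bordered matrix is

$$
\begin{pmatrix}
0&0&0&0&-1\\
-p&0&0&0&*\\
*&-P_{gq}&0&0&*\\
*&*&-P_{qg}&0&*\\
*&*&*&1&*
\end{pmatrix}.
$$

Moving the last column to the front makes it triangular, with determinant $\pm\,pP_{gq}P_{qg}\ne0$. Hence $D$ and all entries of $\mathbf z$, $\mathbf y$ and $\mathsf Z$ belong to $\mathcal O$.

Substituting eq. (9) into eq. (5), and using $\tilde\rho=D\star f^{TL}$, we find

$$
\begin{gathered}
\rho=\mathbf c_L\mathbf z+R^{LT}D,\qquad \tilde\rho=\mathbf y\,\mathbf v_L+DR^{TL},\\
B=\mathbf c_L\mathsf Z\,\mathbf v_L+R^{LL}-\mathbf c_L\mathbf z\,R^{TL}-R^{LT}\tilde\rho .
\end{gathered}\tag{11}
$$

These also belong to $\mathcal O$. Regularity at $\bar\lambda=0$ follows from $\tilde D=D$, $\tilde B=B$ and the regularity of $\tilde\rho$ at $\lambda=0$. This proves result I.

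The contrast with the usual expansion is clearest at fixed coupling. The first row of $\mathsf H\mathbf z=\mathbf v_TD$ then gives $D=\lambda z_1$. Let $D_0=D|_{a=0}\sim\lambda^4$ and choose $\Phi^T=(\omega/D_0)^{1/2}$. Then $\mathcal G^{-1}=\omega D/D_0$ has at most a triple pole *at any number of loops*.

**DGLAP data as Taylor coefficients.** Assign to $a^n\lambda^q$ the *collinear degree* $n+q$. The $\star$-product never lowers the sum of the degrees, because $\partial_\gamma$ lowers the degree by at most one and $\partial_t$ raises it by at least one.

The entry $\mathsf P_{ij}$ has degree at least $1+j-i$. By the geometric series, $(\mathsf H^{-1})_{ij}$ has degree at least $j-i-1$. It follows that $f^{TT}$ starts at degree $-4$, $f^{LT}$ and $f^{TL}$ at degree $-3$, and $f^{LL}$ at degree $-2$. Correspondingly, $D$ starts at degree 4, and $\rho$ and $\tilde\rho$ at degree 1.

N$^\ell$LO accuracy means that the lowest $\ell+1$ degrees are correct. For $D$, $\rho$ and $\tilde\rho$ this involves only finitely many terms.

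These terms follow from

$$
\mathsf H\mathbf z=\mathbf v_TD,\qquad \mathbf c_T\mathbf z+R^{TT}D=1,
$$

where $z_i$ starts at degree $4-i$. Solve the scalar equation for $z_4$. Then solve rows 4, 3, 2, 1 of the vector equation for $z_3$, $z_2$, $z_1$, $D$, in that order. At each step the unknowns not yet found enter at higher degree, so every pass fixes one more degree. The equations $\mathbf y\mathsf H=D\mathbf c_T$ and $\mathbf y\mathbf v_T+DR^{TT}=1$ give $\mathbf y$ in the same way. The remainders $R^{jk}$ first enter three degrees above the lowest one, so they are not needed through NNLO.

The first pass gives

$$
D=\frac{(\lambda+\beta_0a)\star(\lambda+\beta_0a-aP_{qq})\star\big[(\lambda-aP_{gg})\star(\lambda-\beta_0a-aP_{qq})-a^2P_{qg}P_{gq}\big]}{p\,P_{gq}P_{qg}} . \tag{12}
$$

For the longitudinal photon we use the lowest-order moments

$$
C_q^L=\frac{2C_Fa}{N+1},\qquad C_g^L=\frac{8n_fT_R\,a}{(N+1)(N+2)},\qquad A_q^L=\frac{4}{(N+1)(N+2)} .
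$$

Near $\lambda=0$ they give

$$
\rho=\frac{4N\,(\lambda-\beta_0a-aP_{qq})}{N^2+N+2}+\frac{2C_Fa}{N+1},\qquad
\tilde\rho=\frac{4N\,(\lambda+\beta_0a)}{N^2+N+2}. \tag{13}
$$

At NLO and fixed coupling, solving eq. (7) directly gives, through degree 5,

$$
D=\frac{a^2\lambda(\lambda-\gamma_{ns})\big[(\lambda-\gamma_{qq})(\lambda-\gamma_{gg})-\gamma_{qg}\gamma_{gq}\big]}
{C_q^T\gamma_{qg}\gamma_{gq}(k+\lambda A_q^T)+k\gamma_{ps}(\lambda-\gamma_{gg})+k_g\gamma_{qg}(\lambda-\gamma_{ns})+kC_g^T\gamma_{gq}(\lambda-\gamma_{qq})}. \tag{14}
$$

## 3. Resummed cross section

Both collinear limits are described by the single variable

$$
\zeta=\frac{\lambda\bar\lambda}{(1+\lambda)(1+\bar\lambda)}=\frac{\lambda\bar\lambda}{\lambda\bar\lambda+2+\omega}. \tag{15}
$$

Any function of $\gamma$ can be written as $g_++(1-2\gamma)g_-$, where $g_\pm$ are functions of $(a,\omega,\zeta)$. We define two truncations acting on $g_\pm$:

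- $\mathcal C_m$ keeps the terms $a^n\zeta^q$ with $n+q\le m$, at fixed $\omega$.
- $\mathcal E_m$ keeps the terms $a^n\omega^p$ with $n+p\le m$, at fixed $\zeta$.

Since $\zeta$ is a local coordinate at both $\lambda=0$ and $\bar\lambda=0$, section 2 determines $\mathcal C_{\ell+4}D$ and $\mathcal C_{\ell+1}\rho$. We take $\ell\le2$ for now and treat higher $\ell$ at the end of the section.

Near the origin, $f^{TT}|_{a=0}=(\kappa^2+\dots)/(\omega\lambda^4)$. Inverting $f^{TT}$ therefore creates no new singular lines there. By input (c) and result I, every coefficient of $D$ and $\rho$ is a function holomorphic at $\omega=\zeta=0$, divided by a power of $\omega$. In particular, $\mathcal C$ and $\mathcal E$ commute on these functions.

**BFKL data as Taylor coefficients.** We regard the BFKL functions as functions of $\zeta$ through eq. (15) at $\omega=0$. Then $\phi_0^L=2\zeta\phi_0$. Define

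$$
U=\frac1{\phi_0^2},\qquad \Delta=\omega-a\chi_0,\qquad S=\frac{\phi_1^T+\tilde\phi_1^T}{\phi_0},\qquad \delta=\frac{\phi_1^L}{\phi_0^L}-\frac{\phi_1^T}{\phi_0}.
$$

At fixed $\gamma$ and $\omega=0$, eq. (15) gives $\partial_\omega\zeta=\frac14(1-\zeta)(1-3\zeta)$. We therefore write $g'=\frac14(1-\zeta)(1-3\zeta)\,\partial_\zeta g$.

Each order of the $\star$-product raises the energy degree by at least one. The first-order terms cancel in an inverse, and they cancel in $\phi_0\star G\star\phi_0$ for any $G$. At fixed $\gamma$, eq. (3) thus gives

$$
\begin{aligned}
D&=U\big[\Delta(1-aS)-a^2\chi_1\big]-r^{TT}U^2\Delta^2+\dots,\\
\rho&=2\zeta(1+a\delta)+(r^{LT}-2\zeta r^{TT})\,U\Delta+\dots
\end{aligned}
$$

Passing to fixed $\zeta$ adds $-\omega(U\Delta)'$ to $D$ and $-2\omega\zeta'$ to $\rho$. Using $\omega=\Delta+a\chi_0$, we obtain $\mathcal E_2D=D_B[d]$ and $\mathcal E_1\rho=\rho_B[e]$, where

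$$
\begin{aligned}
D_B[d]&=U\big[\Delta(1-aS)+a\omega\chi_0'-a^2\chi_1\big]-a\chi_0U'\Delta+d\,\Delta^2,\\
\rho_B[e]&=2\zeta(1+a\delta)-2a\zeta'\chi_0+e\,\Delta .
\end{aligned}\tag{16}
$$

The functions $d$ and $e$ contain the Born terms $r^{jk}$, and they are all that BFKL leaves undetermined. They are the coefficients of $a^0\omega^2$ in $D$ and of $a^0\omega$ in $\rho$, respectively.

**Interpolation.** From the collinear data we form

$$
\eta=\mathcal C_\ell\ln\frac{D_0}{\omega U},\qquad
\hat d=U\,\partial_\omega\eta\big|_{\omega=0},\qquad
\hat e=\mathcal C_{\ell+1}\,\partial_\omega\rho\big|_{a=\omega=0}.
$$

Note that $\eta=0$ at $\omega=0$. We then define

$$
D_*=D_B[\hat d]+\omega U(e^\eta-1)-\omega^2\hat d,\qquad \rho_*=\rho_B[\hat e]. \tag{17}
$$

The resummed functions are

$$
\boxed{\;\hat D=D_*+\mathcal C_{\ell+4}(D-D_*),\qquad \hat\rho=\rho_*+\mathcal C_{\ell+1}(\rho-\rho_*)\;} \tag{18}
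$$

and the resummed cross section is eq. (1) with

$$
\hat f^{TT}=\hat D^{-1},\qquad \hat f^{LT}=\hat\rho\star\hat D^{-1},\qquad \hat f^{TL}=\hat D^{-1}\star\tilde{\hat\rho},\qquad \hat f^{LL}=\hat\rho\star\hat D^{-1}\star\tilde{\hat\rho}. \tag{19}
$$

The addition and subtraction in eq. (18) follow the double-leading construction of ref. [3], applied here to $D$ and $\rho$. At fixed coupling, eq. (19) is an explicit ratio of polynomials in $a$. With running coupling, it is the solution of the linear equation $\hat D\star\hat f^{TT}=1$.

We now prove result II.

*Regularity.* We have $U=O(\zeta^4)$ and $d=U\,\partial_\omega\ln(D_0/\omega U)|_{\omega=0}$. Hence $d-\hat d=O(\zeta^{\ell+5})$, and by definition $e-\hat e=O(\zeta^{\ell+2})$. The function $\chi_0$ has a simple pole at $\zeta=0$, so $\Delta$ has collinear degree zero. The differences

$$
\mathcal E_2(D-D_*)=(d-\hat d)\Delta^2,\qquad \mathcal E_1(\rho-\rho_*)=(e-\hat e)\Delta \tag{20}
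$$

are therefore regular at $\zeta=0$, and their collinear degrees are at least $\ell+5$ and $\ell+2$. Since $\mathcal E_2D$ and $\mathcal E_1\rho$ are regular by result I, so are $D_*$ and $\rho_*$. The Taylor truncations in eq. (18) are thus well defined.

*Collinear accuracy.* By construction, $D-\hat D$ has collinear degree at least $\ell+5$, and $\rho-\hat\rho$ at least $\ell+2$. Then

$$
\hat D^{-1}-D^{-1}=\hat D^{-1}\star(D-\hat D)\star D^{-1}
$$

has degree at least $\ell-3$, which is $\ell+1$ above the lowest degree of $f^{TT}$. Multiplication by $\hat\rho$ or $\tilde{\hat\rho}$ preserves this relative accuracy. The term $B$, omitted from $\hat f^{LL}$, has no poles. The argument holds at both $\lambda=0$ and $\bar\lambda=0$.

*High-energy accuracy.* Commuting the truncations and using eq. (20),

$$
\mathcal E_2\hat D=D_B[\hat d]+\mathcal C_{\ell+4}\big[(d-\hat d)\Delta^2\big]=D_B[\hat d].
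$$

Likewise $\mathcal E_1\hat\rho=\rho_B[\hat e]$. Through energy degree zero, changing $d$ or $e$ alters the products in eq. (19) only by a function of $\gamma$, because the factors of $\Delta$ cancel the denominators. Thus $\hat f^{jk}$ has the form (3) with the exact $\phi^j$, $\chi_0$ and $\chi_1$. Only the terms $r^{jk}$, which have no pole in $\omega$, differ.

*Absence of new poles from the inversion.* At $a=0$ the correction in eq. (18) vanishes, so $\hat D|_{a=0}=\omega Ue^\eta$. At any order in $a$, inverting $\hat D$ divides only by powers of this function.

The region $\mathrm{Re}\,\lambda,\mathrm{Re}\,\bar\lambda>-\frac12$ maps into $|\zeta|<1$. In the argument of $U$, this disc corresponds to $\mathrm{Re}[\gamma(1-\gamma)]>-1$. By eq. (4), $U$ has no zeros or poles there apart from $\zeta=0$. The factor $e^\eta$ is analytic and nonzero for $\mathrm{Re}\,\omega>-1$. The inversion therefore introduces no singularity that could compete with the physical poles.

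*Orders beyond NNLO.* For $\ell\ge3$ the Taylor coefficients also involve $R^{jk}$. Replace $R^{jk}$ by its terms that are singular at $\omega=0$ and have energy degree $-1$ or $0$. These terms are known, since they form the regular part at $\lambda=0$ of the BFKL expression (3). The replacement changes neither the collinear poles nor the two highest poles in $\omega$, and it preserves the forms (3) and (9). The same proof applies. This completes result II.

When both logarithms are large, the term $a^n\omega^{-n-1+i}\lambda^{-n-4+l}$ of $f^{TT}$ is exact if $i\le1$ or $l\le\ell$. The first $\ell+3$ towers of double logarithms are therefore complete: four with NLO input and five with NNLO input.

## 4. Comparison with previous calculations

Expanding the inverse of eq. (12) gives

$$
f^{TT}=\frac{pP_{gq}P_{qg}}{\lambda^4}\Big[1+\frac a\lambda\,(2P_{qq}+P_{gg}-\beta_0)+O(a^2)\Big].
$$

After the kernel term $P_{gg}$ is removed, this is the constraint $M_T+\bar M_T=2P_{qq}-b$ of ref. [5] on the leading poles of the two one-loop impact factors, in our normalization. Equation (13) reproduces their longitudinal term $\frac12C_F(3+\omega)p$.

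At the next order, the quark lines in eq. (12) produce $3a^2P_{qq}^2/\lambda^2$ at fixed coupling. One-loop impact factors alone cannot supply this term, since $M_T\bar M_T\le P_{qq}^2$ for real coefficients. Equation (18) includes it and all its successors.

The overlap of the two expansions provides a check. We use

$$
P_{gg}=\frac{2N_c}{\omega}-\frac{11}{3}N_c+\beta_0+O(\omega),\qquad P_{qq}=O(\omega),\qquad
\frac1{pP_{gq}P_{qg}}=\frac{\omega}{\kappa^2}\Big(1+\frac{35}{12}\omega+\dots\Big),
$$

together with $\lambda=2\zeta(1-\omega/2+\dots)$. Equation (12), including its $\star$-products, then gives

$$
\kappa^2\,\mathcal E_2\mathcal C_4D=16\zeta^4\Big(\omega+\frac{11}{12}\omega^2\Big)-16N_c\,a\zeta^3\Big(1-\frac5{12}\omega\Big)-4a^2\zeta^2\Big(N_c\beta_0+\frac83C_FT_Rn_f\Big).
$$

We compare this with eq. (16), using $\phi_0=\kappa\gamma^{-2}(1+\frac76\gamma+\dots)$ and $T_R=\frac12$. For $\gamma\to0$ we obtain

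$$
S=-\frac{5N_c}{\gamma^2}-\frac{43N_c}{6\gamma}+\dots,\qquad
\chi_1=-\frac{2N_c^2}{\gamma^3}-\frac{1}{\gamma^2}\Big(\frac{11}{3}N_c^2+\frac{2n_f}{3N_c}+N_c\beta_0\Big)+\dots \tag{21}
$$

Both expansions agree with eqs. (11) and (12) of ref. [10], whose impact factors are derived from those of refs. [11].

In the same way, eq. (13) gives $e=-\zeta/2+\dots$ and

$$
\delta(\gamma)=\frac{N_c}{\gamma^2}+\frac{C_F-N_c-\beta_0}{\gamma}+\dots,\qquad
\delta(1-\gamma)=\frac{N_c}{\gamma^2}+\frac{\beta_0-N_c}{\gamma}+\dots \tag{22}
$$

Reference [10] has $N_c/\gamma^2-N_c/\gamma$ in both limits. The $\beta_0$ terms are odd under $\gamma\to1-\gamma$, so they cancel in the $TT$ and $LL$ cross sections from which those impact factors were extracted. The $C_F$ term is the discrepancy found in ref. [5].

At NLO the matching also tests the $C_F$ part of the transverse impact factor. Consider the terms of relative order $aC_F$ in the inverse of eq. (14). Those containing $P_{qq}$ have no pole at $\omega=0$, and neither has the $C_F^2$ part of the two-loop $\gamma_{gq}$. Three factors remain, evaluated at $N=1$:

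- $C_q^T=1-aC_F$, by the Adler sum rule and $C_q^L=aC_F$.
- $k$ is corrected by $1+\frac32aC_F$, the two-loop factor of the electromagnetic $\beta$-function.
- The abelian part of $\gamma_{qg}$ is corrected by the same factor.

Hence the $C_F$ part of $S$ tends to $2C_F$ as $\gamma\to0$, whereas ref. [10] gives $3C_F$. The longitudinal and transverse discrepancies both equal the first moment of $C_q^L/a$, with opposite signs.

We have not recomputed the NLO impact factors. Result I does not use them. Result II holds for the exact $\phi_1^j$, and its proof shows that eq. (18) reproduces any input satisfying the overlap conditions. For $\ell=0$ the published transverse input already satisfies them, by eq. (21). The longitudinal input first needs the poles in eq. (22), and for $\ell\ge1$ the transverse input must also be corrected.

The collinear input for $\ell=0$ is given in full by eqs. (12) and (13). For the spin-averaged target $T-\frac12L$, the NLO and NNLO ingredients are collected in refs. [6,7]. The construction of $D$ applies to that combination with $\phi_0\to(1-\zeta)\phi_0$. The orders used for $D$ and for $\rho$ may be chosen independently, which is useful because less is known for a longitudinal target.

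All statements above hold order by order in $\alpha_s$. We have not studied the zeros of $\hat D$ at finite coupling or evaluated the cross section numerically. A comparison with LEP data would require both, together with the quark-box contribution, which has a different charge structure and must be added separately.
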